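\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\step}[2]{\smallskip\noindent\textbf{\emph{Step #1.} #2}}

\begin{document}
\title{The full classification of unitary easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary easy quantum groups are the quantum subgroups of $U_n^+$ whose intertwiners come from categories of two-colored partitions. The classification of the orthogonal ones was completed by Raum and Weber, but in the unitary setting the hyperoctahedral case has remained open. We prove that the categories containing the four block partition are in bijection with wall systems. These consist of a discrete group, a division of the edges of its Cayley graph into walls, and a commutation relation between the walls, subject to two axioms. This completes the classification of unitary easy quantum groups. As an application, we list the non group-theoretical hyperoctahedral easy quantum subgroups of $H_n^{s+}$ for every prime $s$. The case $s=2$ is the theorem of Raum and Weber.
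\end{abstract}

\maketitle

\section*{Introduction}

A compact matrix quantum group in the sense of Woronowicz \cite{Wo87} can be recovered from the intertwiners between tensor products of its fundamental representation and the conjugate one \cite{Wo88}. Banica and Speicher \cite{BS09} used this to construct quantum groups $S_n\subset G\subset O_n^+$ from categories of partitions, and called them easy. Tarrago and Weber \cite{TW17,TW18} extended the construction to quantum subgroups of Wang's free unitary quantum group $U_n^+$ \cite{Wa95} by coloring the points of the partitions black and white. The resulting unitary easy quantum groups include all orthogonal ones, the unitary group and its half-liberations, the complex reflection groups $\Z_s\wr S_n$, and the quantum reflection groups $H_n^{s+}$.

The main difficulty in the classification lies in the \emph{hyperoctahedral} categories, which contain the four block partition but not the double singleton. In the orthogonal case, Raum and Weber \cite{RW16} proved a dichotomy. Such a category either is group-theoretical, and then it is classified by an invariant normal subgroup of $\Z_2^{*\infty}$, or it belongs to a single series $\langle\pi_l,l\leq k\rangle$. In the unitary case, the group-theoretical categories were treated by Maa\ss en \cite{Maa21}, and a family of further examples was found by Mang \cite{Man22}. To our knowledge, no description of all hyperoctahedral categories has been available; see Section \ref{SectHistory}.

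We give such a description. Write a two-colored partition as a word $x_1^{\epsilon_1}\ldots x_\ell^{\epsilon_\ell}$, with one letter for each block and with the signs recording the colors. If $\Gamma$ is a quotient of the free group on the letters, the word traces a walk in the Cayley graph of $\Gamma$. A \emph{wall system} $\WW=(\Gamma,\sim,\perp)$ consists of such a group, an invariant equivalence relation $\sim$ on the edges, whose classes are called walls, and an invariant commutation relation $\perp$ between walls. There are two axioms (Definition \ref{DefWall}). The first says that the walls may be relabelled independently. The second says that relabelling a wall which does not commute with a wall $B$ moves neither the edges of $B$ nor the walls commuting with $B$. Let $\CC(\WW)$ be the set of all partitions such that
\begin{itemize}
\item the associated walk is closed,
\item every block lies in a single wall,
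\item and crossing blocks lie in commuting walls.
\end{itemize}

\begin{theoremintro}[Theorem \ref{ThWalls}]
The map $\WW\mapsto\CC(\WW)$ is a bijection from the set of wall systems onto the set of categories of two-colored partitions containing the four block partition. The category $\CC(\WW)$ is hyperoctahedral if and only if the letters are distinct in $\Gamma$.
\end{theoremintro}

The same method covers the remaining categories, where it leads to the list of Mang and Weber \cite{MW21b,MW21c}. Together, this gives the full classification.

\begin{theoremintro}[Theorem \ref{ThMain}]
The category of a unitary easy quantum group
\begin{itemize}
\item[(i)] either is non-hyperoctahedral, and then it is exactly one of the categories $\mathcal S(k,L,Q)$, $\mathcal B(k,L,Q)$, $\mathcal O(k,L,Q)$ listed in Proposition \ref{PropNonHyp},
\item[(ii)] or it equals $\CC(\WW)$ for a unique wall system $\WW$ in whose group the letters are distinct.
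\end{itemize}
All these categories occur.
\end{theoremintro}

As in \cite{RW16}, part of the answer is in terms of groups. This cannot be avoided, since already the orthogonal problem contains the classification of varieties of groups \cite{RW15}. The axioms can nevertheless be solved in concrete situations, as the next theorem shows.

\begin{theoremintro}[Theorems \ref{ThPrime} and \ref{ThComposite}]
Let $s\geq 2$, and consider the non group-theoretical hyperoctahedral categories containing the category of $H_n^{s+}$.
\begin{itemize}
\item[(i)] If $s$ is prime, they are in bijection with the sets of nonempty finite sequences in $\Z_s$ without equal neighbours which are closed under translation, reversal, and taking subsequences without equal neighbours. There are countably many, and they have explicit generators.
\item[(ii)] If $s$ is composite, there are continuum many.
\end{itemize}
\end{theoremintro}

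For $s=2$, the sequences are alternating and only their length matters. This gives back the series $\langle\pi_l,l\leq k\rangle$.

Our proof does not try to bring partitions into a normal form. We mark some steps of a closed walk and ask whether a partition in the category connects them in a prescribed way. The answer does not depend on the route taken between the marks. One may therefore forget the unmarked steps, and a short induction reduces membership in the category to conditions on two steps at a time. To see that every wall system occurs, we split the blocks of a closed walk until no forbidden crossing is left.

Section \ref{SectEasy} fixes the notation, and Section \ref{SectHistory} describes earlier work. Marked walks are studied in Section \ref{SectPatterns}. The bijection with wall systems is proved in Section \ref{SectWalls}, and the classification is completed in Section \ref{SectNonHyp}. The quantum reflection groups are the subject of Section \ref{SectReflection}.

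\section{Unitary easy quantum groups}\label{SectEasy}

We refer to \cite{TW17,TW18} for details on the first two subsections.

\subsection{Definition of unitary easy quantum groups}

A \emph{two-colored partition} consists of an upper and a lower row of points, each of them white or black, and a decomposition of all these points into \emph{blocks}. A \emph{category} is a set of such partitions which contains the white and the black identity and the pairs on two lower points of opposite colors, and which is closed under tensor product, color-matching composition and involution.

A partition $p$ defines a linear map $T_p$ between tensor powers of $\mathbb C^n$. Its matrix entries are $1$ if the indices are constant on every block, and $0$ otherwise. By \cite{Wo88}, a category $\CC$ determines for each $n$ a quantum group $S_n\subset G_n\subset U_n^+$ whose intertwiner spaces are spanned by the $T_p$ with $p\in\CC$. Here white points stand for the fundamental representation and black points for its conjugate. These are the \emph{unitary easy quantum groups}. The maps $T_p$ on a given set of colored points are linearly independent for large $n$. Hence the sequence $(G_n)$ determines $\CC$, and classifying these sequences means classifying categories.

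\subsection{Partitions as words}

Fix a countably infinite set $X$ of \emph{letters}. A \emph{word} is a string $p=x_1^{\epsilon_1}\ldots x_\ell^{\epsilon_\ell}$ with $x_i\in X$ and $\epsilon_i=\pm1$. Words are never tacitly reduced. The word $p$ describes the partition on $\ell$ lower points in which $i$ is white if $\epsilon_i=1$ and black otherwise, and in which $i$ and $j$ lie in one block if $x_i=x_j$.

Rotating an upper point to the lower row, with a change of its color, preserves membership in a category. In this way, categories are identified with the sets $\CC$ of words which contain the empty word and $xx^{-1}$, are invariant under permutations of $X$, and are closed under the following operations.
\begin{itemize}
\item[(C1)] The \emph{product} $pq$ of two words without common letters.
\item[(C2)] The \emph{rotation} $vw\mapsto wv$.
\item[(C3)] The \emph{reflection} $p\mapsto p^{-1}=x_\ell^{-\epsilon_\ell}\ldots x_1^{-\epsilon_1}$.
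\item[(C4)] The \emph{contraction}, which turns $vx^{\epsilon}y^{-\epsilon}w$ into $vw$ with every $y$ replaced by $x$. Here $x=y$ is allowed.
\end{itemize}
Indeed, a contraction is a composition with a pair partition, and after rotation every composition is a product followed by nested contractions. By (C1) and (C2), we may \emph{insert} a word of $\CC$, written in new letters, at any place of another word of $\CC$.

A word $q$ \emph{refines} $p$ if $p=\sigma(q)$ for a map $\sigma:X\to X$, applied letter by letter. Equivalently, the signs agree and every block of $q$ is contained in a block of $p$.

A \emph{gap} of a block is the cyclic interval, possibly empty, strictly between two cyclically consecutive points of the block. Two different blocks \emph{cross} if one of them meets at least two gaps of the other. This relation is symmetric. Two neighbouring points outside a block lie in the same gap, so we have:

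\begin{remark}\label{RemCross}
If the blocks $\alpha$ and $\beta$ have neighbouring points, then a third block crossing $\alpha\cup\beta$ crosses $\alpha$ or $\beta$.
\end{remark}

\begin{definition}
The \emph{four block} is the word $xx^{-1}xx^{-1}$, and the \emph{double singleton} is $xy^{-1}$ with $x\neq y$. A category is \emph{hyperoctahedral} if it contains the former and not the latter. It is \emph{group-theoretical} if it is invariant under all maps $\sigma:X\to X$, that is, under joining arbitrary blocks.
\end{definition}

The orthogonal categories are those containing $xx$. In them the colors may be changed freely. For these, being group-theoretical is equivalent to containing the pair positioner partition \cite{RW14}, which is the definition used in \cite{RW16}.

\subsection{Cayley graphs}

Let $F$ be the free group on $X$ and let $\Gamma=F/M$ be a quotient. The graph $\Cay(\Gamma)$ has vertex set $\Gamma$ and edge set $\Gamma\times X$. The edge $(g,x)$ runs from $g$ to $gx$ and carries the letter $x$. Loops and parallel edges may occur. The group $\Gamma$ acts by left translation.

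A \emph{dart} $d$ is an edge together with one of the two directions of traversing it, and $\bar d$ is the opposite dart. A \emph{walk} is a finite sequence of consecutive darts, and the positions in this sequence are its \emph{steps}. The \emph{word of a walk} has $x$ for a forward step and $x^{-1}$ for a backward step along an edge with letter $x$. A word and a starting vertex determine a unique walk, which is closed if and only if the word represents an element of $M$. We read closed walks cyclically.

\section{The history of the classification of unitary easy quantum groups}\label{SectHistory}

The classification results recalled here are not used in our proofs.

\subsection{The orthogonal case}

There are $13$ non-hyperoctahedral orthogonal categories \cite{BS09,BCS10,We13}. The group-theoretical ones correspond to the normal subgroups of $\Z_2^{*\infty}$ which are invariant under all identifications of letters \cite{RW14,RW15}. The last step is the following theorem, where $\pi_k=(a_1\ldots a_ka_k\ldots a_1)^2$.

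\begin{theorem}[\cite{RW16}]\label{ThRW}
The non group-theoretical hyperoctahedral orthogonal categories are the categories $\langle\pi_l,l\leq k\rangle$ with $k\in\{1,2,\ldots,\infty\}$, and these are pairwise different.
\end{theorem}

\subsection{The free, the group and the globally colorized case}

Tarrago and Weber \cite{TW17,TW18} classified the categories of noncrossing two-colored partitions and the categories corresponding to groups. Gromada \cite{Gr18} classified the globally colorized categories, that is, those containing $xxy^{-1}y^{-1}$.

\subsection{The non-hyperoctahedral case}

Mang and Weber determined the easy quantum groups between $U_n$ and $U_n^+$ in \cite{MW20,MW21a}. In \cite{MW21b} they constructed a list of non-hyperoctahedral categories and announced its completeness, and in \cite{MW21c} they found all possible values of the underlying invariants. The list in Section \ref{SectNonHyp} is theirs. We include a proof of completeness because it follows quickly from Section \ref{SectPatterns}.

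Their invariants include the total color sum, the color distances within a block, and the color distances between crossing blocks. The three components of a wall system can be seen as non-abelian versions of these.

\subsection{The hyperoctahedral case}

Maa\ss en \cite{Maa21} extended the group-theoretical correspondence to two colors, with $F$ in place of $\Z_2^{*\infty}$. Mang \cite[Chapter 1]{Man22} constructed and distinguished a family of hyperoctahedral categories given by colored versions of the $\pi_k$ and indexed by sets of color words. Some of them arise as quantum isometry groups of Cuntz algebras \cite{FGS26}. The classification is described as unfinished in \cite{Man24}.

\section{Fillings and patterns}\label{SectPatterns}

In this section, $\CC$ is an arbitrary category. A \emph{filling} of a word $p$ is a word $q\in\CC$ refining $p$. We first attach a group to $\CC$. In the group-theoretical case it is the group used in \cite{RW14,RW15,Maa21}.

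\begin{lemma}\label{LemGroup}
Whether a word has a filling depends only on the element of $F$ it represents. The elements having a filling form a normal subgroup $M(\CC)$ of $F$.
\end{lemma}
\begin{proof}
Inserting a pair into a filling of $vw$ gives a filling of $vx^\epsilon x^{-\epsilon}w$. Conversely, contracting a filling of $vx^\epsilon x^{-\epsilon}w$ at the two middle points gives a filling of $vw$, because the blocks which get joined both lie in the block of $x$. This proves the first claim. By (C1) and (C3), $M(\CC)$ is a subgroup. It is normal by (C2), as $gpg^{-1}$ is a rotation of $pg^{-1}g$.
\end{proof}

For the rest of the section we work in $\Cay(F/M(\CC))$. A filling of a walk is a filling of its word. Thus a walk has a filling if and only if it is closed.

\begin{definition}
A \emph{pattern} is a sequence $(d_1,\ldots,d_\ell)$ of darts, not necessarily consecutive, together with a partition of $\{1,\ldots,\ell\}$. Consider a closed walk
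\[\gamma=d_1\gamma_1d_2\gamma_2\ldots d_\ell\gamma_\ell,\]
with arbitrary connecting walks $\gamma_i$, and call the displayed steps $d_i$ \emph{marked}. A filling $q$ of $\gamma$ \emph{realizes} the pattern if marked steps in one block of the pattern always lie in one block of $q$. The pattern is \emph{realizable} if such $\gamma$ and $q$ exist.
\end{definition}

Different blocks of the pattern may lie in the same block of $q$. The empty pattern counts as realizable. The next lemma is the basis of all that follows.

\begin{lemma}[The Rerouting Lemma]\label{LemReroute}
A realizable pattern can be realized for every choice of the connecting walks.
\end{lemma}
\begin{proof}
Let $q$ realize the pattern on $\gamma$, and let $\gamma_i'$ have the same endpoints as $\gamma_i$. The closed walk $\gamma_i^{-1}\gamma_i'$ has a filling. Insert it into $q$ directly after $\gamma_i$. We obtain a filling of
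\[\ldots d_i\,\gamma_i\gamma_i^{-1}\gamma_i'\,d_{i+1}\ldots\]
Now contract $\gamma_i\gamma_i^{-1}$, starting in the middle. As in Lemma \ref{LemGroup}, the result is a filling of $\ldots d_i\gamma_i'd_{i+1}\ldots$ Contractions never separate two remaining points of a block, so this filling realizes the pattern. Repeat this for each $i$.
\end{proof}

It follows that realizable patterns behave like a category of partitions colored by darts, in which points may also be deleted.

\begin{lemma}\label{LemOperations}
The one-block patterns $(d)$ and $(d,\bar d)$ are realizable. Realizability is preserved under
\begin{itemize}
\item[(a)] left translation, rotation, reflection $(d_1,\ldots,d_\ell)\mapsto(\bar d_\ell,\ldots,\bar d_1)$, and deletion of entries,
\item[(b)] insertion of a realizable pattern at any place,
\item[(c)] contraction, which deletes two neighbouring entries $d,\bar d$ and joins their blocks.
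\end{itemize}
\end{lemma}
\begin{proof}
The walk $d\bar d$ is filled by a pair, which gives the first claim. For (a), note that translation does not change the word of a walk, use (C2) and (C3), and observe that deleting an entry only removes a mark.

For (b), it suffices by rotation to concatenate two patterns. By Lemma \ref{LemReroute}, we may assume that for both of them the last connecting walk passes through the vertex $1$. Start both closed walks there and take the product of the fillings. For (c), choose the empty walk between $d$ and $\bar d$ and apply (C4).
\end{proof}

\begin{definition}
Let $d$ and $f$ be darts. We write $d\sim f$ if the one-block pattern $(\bar d,f)$ is realizable. We write $d\perp f$ if the pattern $(d,f,\bar d,\bar f)$ with blocks $\{1,3\}$ and $\{2,4\}$ is realizable.
\end{definition}

\begin{lemma}\label{LemRelations}
Both relations are translation invariant, and the following holds.
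\begin{itemize}
\item[(a)] The relation $\sim$ is an equivalence relation, and $d\sim f$ implies $\bar d\sim\bar f$. An entry of a realizable pattern may be replaced by an equivalent dart.
\item[(b)] The relation $d\perp f$ is symmetric. It is unchanged if $d$ is replaced by $\bar d$ or by an equivalent dart. If $d\perp f$, then neighbouring entries $d,f$ of a realizable pattern may be interchanged, each staying in its block.
\item[(c)] Every realizable pattern $(d_1,\ldots,d_\ell)$ satisfies
\begin{equation}\tag{P}\label{EqP}
\begin{aligned}
\bar d_i&\sim d_j &&\text{if $i\neq j$ lie in one block},\\
d_i&\perp d_j &&\text{if $i$ and $j$ lie in crossing blocks}.
\end{aligned}
\end{equation}
\item[(d)] If $\CC$ contains the four block, then $d\sim\bar d$ and $d\perp d$ for all $d$, and the one-block pattern $(\bar d,d,\bar d)$ is realizable. Otherwise, all blocks of words in $\CC$ have at most two points.
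\end{itemize}
\end{lemma}
\begin{proof}
(a) To replace $d$ by $f$, insert $(\bar d,f)$ after $d$ and contract. This also proves transitivity. Reflexivity is part of Lemma \ref{LemOperations}. Reflecting $(\bar d,f)$ gives $f\sim d$, and rotating the result gives $\bar d\sim\bar f$.

(b) Reflecting the defining pattern gives $f\perp d$, and rotating it gives $f\perp\bar d$. Equivalent darts may be substituted by (a). To interchange $d,f$, insert after them the pattern $(\bar f,\bar d,f,d)$ with blocks $\{1,3\}$ and $\{2,4\}$, and contract twice.

(c) For the first line, delete all other entries. For the second, keep only four entries $d_a,d_b,d_c,d_e$ which lie alternately in the two blocks. Then $d_c\sim\bar d_a$ and $d_e\sim\bar d_b$, so $d_a\perp d_b$ by (a). By (b) and the first line, the same holds for any entries of these two blocks.

(d) The four block, or its rotation, fills $d\bar dd\bar d$. This gives the first statement. Now suppose that some word in $\CC$ has a block with at least three points. Then a one-block pattern $(d_1,d_2,d_3)$ is realizable, and (c) gives $d_2\sim\bar d_1\sim d_3\sim\bar d_2$. Put $d=d_2$. By (a), the one-block patterns $(d,\bar d,d)$ and $(\bar d,d,\bar d)$ are realizable. Concatenating and contracting yields the one-block pattern $(d,\bar d,d,\bar d)$. Realizing it with empty connecting walks, we find the four block in $\CC$.
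\end{proof}

The last statement of (d) is well known \cite{TW18}. We now prove the converse of (c). Partitions whose crossings are governed by a relation on labels also appear in \cite{Ml04,SW19}.

\begin{proposition}\label{PropPairwise}
Consider a pattern satisfying \eqref{EqP}. If $\CC$ does not contain the four block, assume that its blocks have at most two points. Then the pattern is realizable.
\end{proposition}
\begin{proof}
We use induction on the length. Deleting entries preserves the assumptions. If the pattern has a singleton, we delete it, apply the induction hypothesis, and insert it again.

Otherwise, choose $i<j$ in one block with $j-i$ minimal. Every $r$ with $i<r<j$ lies in a different block, which has a further point outside $[i,j]$. This block crosses the block of $j$, so $d_j\perp d_r$. By Lemma \ref{LemRelations}(b), it suffices to realize the pattern in which $d_j$ has been moved to the place directly after $d_i$.

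If the block is $\{i,j\}$, delete both entries from the original pattern, apply the induction hypothesis, and insert the one-block pattern $(d_i,d_j)$. If the block is larger, then $\CC$ contains the four block, and the one-block pattern $(\bar d_i,d_i,d_j)$ is realizable by Lemma \ref{LemRelations}(a) and (d). Delete $d_j$, apply the induction hypothesis, insert this pattern after $d_i$, and contract.
\end{proof}

\section{Classification of categories containing the four block}\label{SectWalls}

Let $\Gamma$ be a quotient of $F$. Let $\sim$ be a $\Gamma$-invariant equivalence relation on the edges of $\Cay(\Gamma)$ such that equivalent edges carry the same letter. We call its classes \emph{walls}. Let $\perp$ be a $\Gamma$-invariant, reflexive and symmetric relation on the walls. If $A\perp B$, we say that $A$ and $B$ \emph{commute}.

A \emph{labelling} is a map $\phi$ from the set of walls to $X$. A \emph{$\phi$-map} is an endomorphism of the directed graph $\Cay(\Gamma)$ which, for each wall $A$, sends the edges of $A$ to edges with the letter $\phi(A)$. It is determined by the image of one vertex, and if it exists, this image can be chosen freely by translation. A $\phi$-map exists if and only if the word of every closed walk stays trivial in $\Gamma$ when the letters are replaced according to $\phi$.

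We write $A\to z$ for the labelling which gives the wall $A$ the letter $z$ and every other wall its own letter. We will use the following observation repeatedly: an $(A\to z)$-map which fixes a vertex fixes every walk through this vertex that avoids $A$.

\begin{definition}\label{DefWall}
The triple $\WW=(\Gamma,\sim,\perp)$ is a \emph{wall system} if the following holds.
\begin{itemize}
\item[(W1)] For every labelling $\phi$ there is a $\phi$-map. It sends walls into walls, and commuting walls into commuting walls.
\item[(W2)] Let $A$ and $B$ be walls which do not commute, and let $z\in X$. An $(A\to z)$-map which fixes one edge of $B$ fixes all edges of $B$, and it sends every wall commuting with $B$ into itself.
\end{itemize}
We let $\CC(\WW)$ be the set of words whose walk in $\Cay(\Gamma)$ is closed, has the steps of each block in one wall, and has the steps of crossing blocks in commuting walls.
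\end{definition}

By invariance, the starting vertex of the walk plays no role.

\begin{lemma}\label{LemCategory}
Let $\WW$ be a wall system.
\begin{itemize}
\item[(a)] Let $q\in\CC(\WW)$ refine the word of a walk $\gamma$. Then $\gamma$ is closed, its steps in one block of $q$ lie in one wall, and its steps in crossing blocks of $q$ lie in commuting walls.
\item[(b)] The set $\CC(\WW)$ is a category containing the four block.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\sigma(q)$ be the word of $\gamma$, and let $\phi$ assign $\sigma(x)$ to every wall with letter $x$. A suitable $\phi$-map sends the walk of $q$ to $\gamma$. Now apply (W1).

(b) The walks of $xx^{-1}$ and of the four block are closed and use only one edge. Invariance under permutations of $X$ follows from (a). The operations (C1), (C2) and (C3) concatenate, rotate and reverse closed walks and create no new crossings.

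For (C4), let $q=vx^\epsilon y^{-\epsilon}w\in\CC(\WW)$, let $\sigma$ replace $y$ by $x$, and let $\gamma$ be the walk of $\sigma(q)$. The two middle steps of $\gamma$ traverse the same edge. By (a), all steps of $\gamma$ in the blocks of $x$ and $y$ thus lie in one wall. Using (a) and Remark \ref{RemCross} for the crossings, we get $\sigma(q)\in\CC(\WW)$. Removing the two middle steps does not move any other step.
\end{proof}

Conversely, let $\CC$ be a category containing the four block. By Lemma \ref{LemRelations}, the relations $\sim$ and $\perp$ of Section \ref{SectPatterns} depend only on the underlying edges, and $\perp$ is a reflexive and symmetric relation on the classes of $\sim$. Equivalent edges carry the same letter, because a filling refines the word of its walk. We put
\[\WW(\CC):=(F/M(\CC),\sim,\perp).\]

\begin{lemma}\label{LemWallsOfC}
The triple $\WW(\CC)$ is a wall system, and $\CC(\WW(\CC))=\CC$.
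\end{lemma}
\begin{proof}
Let $q$ fill a closed walk. Marking all steps and applying Lemma \ref{LemRelations}(c), we see that each block of $q$ lies in one wall, and that crossing blocks lie in commuting walls.

\step{1}{Axiom (W1).}
Let $\phi$ be a labelling, and let $q$ fill a closed walk $\gamma$. Since each block of $q$ lies in one wall, $q$ also refines the word obtained by relabelling $\gamma$ according to $\phi$. So this word lies in $M(\CC)$, and a $\phi$-map $\Phi$ exists. Moreover, $q$ fills $\Phi(\gamma)$. Hence $\Phi$ sends realizable patterns to realizable patterns, and it preserves $\sim$ and $\perp$.

\step{2}{Axiom (W2).}
Suppose that $A$ and $B$ do not commute, and let $\Phi$ be an $(A\to z)$-map fixing $e\in B$. Take $e'\in B$, a wall $D\perp B$ (for instance $D=B$), and $f\in D$. With any directions, the pattern $(e,f,e',f)$ with blocks $\{1,3\}$ and $\{2,4\}$ is realizable by Proposition \ref{PropPairwise}. Let $q$ realize it on $\gamma$, and let $\beta$ be the block of $q$ containing the first and the third mark. It lies in $B$. A block of $q$ lying in $A$ neither equals nor crosses $\beta$, so it is contained in one gap of $\beta$.

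Let $I$ be a gap of $\beta$, viewed as a subwalk. In the word of $\gamma$, change the letter to $z$ at those steps of $I$ which lie in $A$. The new word is still refined by $q$, so it lies in $M(\CC)$. Therefore the words of $I$ and $\Phi(I)$ represent the same element of $F/M(\CC)$. Going around $\gamma$ from the first mark, we deduce that $\Phi$ fixes all steps of $\beta$ and the endpoints of all gaps. In particular, $\Phi(e')=e'$.

If the second mark lies in $\beta$, then $\Phi(f)=f$. Otherwise it lies in a gap $I$, which does not contain the fourth mark. Replacing $I$ by $\Phi(I)$ gives a closed walk filled by $q$. Its second and fourth marks traverse $\Phi(f)$ and $f$, and they lie in one block of $q$. Thus $\Phi(f)\in D$.

\step{3}{Recovering the category.}
Every $p\in\CC$ fills its own walk, so $p\in\CC(\WW(\CC))$ by the remark at the beginning of the proof. Conversely, let $p\in\CC(\WW(\CC))$. The darts of its walk, together with the blocks of $p$, form a pattern satisfying \eqref{EqP}. By Proposition \ref{PropPairwise} and Lemma \ref{LemReroute}, some $q\in\CC$ realizes it with empty connecting walks. Then $q$ refines $p$, and every block of $p$ lies in a block of $q$. So $p$ and $q$ are the same partition.
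\end{proof}

It remains to show that $\CC(\WW)$ is large enough to remember $\WW$. A closed walk may well visit two non-commuting walls in a crossing order. The idea is to use (W2) to give a new letter to a part of one of the two blocks. We must do this without destroying the crossing which witnesses that two given walls commute.

\begin{lemma}[The Untangling Lemma]\label{LemUntangle}
Let $\WW$ be a wall system and let $\gamma$ be a closed walk in $\Cay(\Gamma)$.
\begin{itemize}
\item[(a)] The word of $\gamma$ is refined by some $q\in\CC(\WW)$.
\item[(b)] Suppose that four steps $i_1<i_2<i_3<i_4$ are marked such that
\begin{equation}\tag{$*$}\label{EqMarks}
i_1,i_3\text{ lie in a wall }D,\quad i_2,i_4\text{ lie in a wall }E,\quad\text{and }D\perp E.
\end{equation}
Then $q$ can be chosen to connect $i_1$ with $i_3$, and $i_2$ with $i_4$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove both parts together. In (a) there are no marks, and \eqref{EqMarks} is void. Consider all closed walks whose word refines that of $\gamma$ and which satisfy \eqref{EqMarks} for some walls $D$ and $E$. Replace $\gamma$ by one of them with the largest number of different letters, and let $q$ be its word. By \eqref{EqMarks}, $q$ connects the marks as required. We show that $q\in\CC(\WW)$. Let $z$ be a letter not occurring in $q$.

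\step{1}{Each block of $q$ lies in one wall.}
Suppose that a block meets a wall $A$ and another wall. Apply an $(A\to z)$-map to $\gamma$. By (W1), the image is a closed walk satisfying \eqref{EqMarks}. Its word refines $q$ and has one more letter, a contradiction.

\step{2}{A forbidden crossing forces marks to move.}
Suppose that two crossing blocks $\alpha$ and $\beta$ lie in non-commuting walls $A$ and $B$. Since $q$ is the word of $\gamma$, every step in $A$ belongs to $\alpha$, and every step in $B$ belongs to $\beta$. In cyclic order, the steps of $\alpha\cup\beta$ fall into maximal runs, belonging alternately to $\alpha$ and $\beta$. There are at least four runs. The \emph{span} of a run is the subwalk from its first to its last step, both included. The spans are pairwise disjoint.

By (W1) and (W2), there are an $(A\to z)$-map $\Phi$ fixing all edges of $B$ and a $(B\to z)$-map $\Psi$ fixing all edges of $A$. Let $I$ be the span of a run of $\alpha$. Each endpoint of $I$ is joined to an edge of $B$ by a subwalk avoiding $A$, so it is fixed by $\Phi$. Replacing $I$ by $\Phi(I)$ therefore gives a closed walk. Its word refines $q$, and it has one more letter because $\alpha$ has another run. By maximality, this walk violates \eqref{EqMarks}. Hence $I$ contains a marked step which $\Phi$ moves out of its wall. The same holds for the runs of $\beta$ and the map $\Psi$. In case (a), this is already a contradiction.

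\step{3}{The marks cannot move in this way.}
In case (b), there must be exactly four spans, with one mark in each. Both the runs and the marks alternate. After exchanging the names of $D$ and $E$ if necessary, the marks in the spans of $\alpha$ lie in $D$, those in the spans of $\beta$ lie in $E$, and
\[\Phi(D)\not\subset D,\qquad \Psi(E)\not\subset E.\]
By (W2), $\Psi$ sends each wall commuting with $A$ into itself. Thus $E$ does not commute with $A$. A span of $\beta$ avoids $A$ and contains an edge of $B$, so it is fixed by $\Phi$. In particular, $\Phi$ fixes an edge of $E$. Now (W2), applied to $A$ and $E$, gives $\Phi(D)\subset D$, since $D\perp E$. This contradiction finishes the proof.
\end{proof}

\begin{theorem}\label{ThWalls}
The maps $\WW\mapsto\CC(\WW)$ and $\CC\mapsto\WW(\CC)$ are mutually inverse bijections between wall systems and categories containing the four block. The category $\CC(\WW)$ is hyperoctahedral if and only if the letters are distinct in $\Gamma$.
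\end{theorem}
\begin{proof}
Let $\WW=(F/M,\sim,\perp)$ and $\CC=\CC(\WW)$. By Lemmas \ref{LemCategory} and \ref{LemWallsOfC}, we only need to prove $\WW(\CC)=\WW$. Lemma \ref{LemCategory}(a) gives $M(\CC)\subset M$, and Lemma \ref{LemUntangle}(a) gives $M\subset M(\CC)$. So the two Cayley graphs agree.

Apply Lemma \ref{LemCategory}(a) to fillings realizing the patterns which define the relations of $\WW(\CC)$. It shows that these relations are contained in those of $\WW$. For $\perp$, note that the two blocks of the pattern lie either in crossing blocks of the filling or in the same block, and that $\perp$ is reflexive.

Conversely, let $D\perp E$ in $\WW$, let $e,e'\in D$ and $f\in E$. By Lemma \ref{LemUntangle}(b), the pattern $(e,f,e',f)$ with blocks $\{1,3\}$ and $\{2,4\}$ is realizable. By Lemma \ref{LemRelations}, we have $e\sim e'$ and $e\perp f$ in $\WW(\CC)$. As $E=D$ is always allowed, both relations agree with those of $\WW$.

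Finally, the only partition refining the double singleton is the double singleton. Hence $xy^{-1}\in\CC$ if and only if $x=y$ in $\Gamma$.
\end{proof}

\begin{remark}\label{RemWalls}
We record three complements.
\begin{itemize}
\item[(a)] The bijection describes inclusions as well. We have $\CC(\WW)\subset\CC(\WW')$ if and only if $M\subset M'$ and the quotient map of the Cayley graphs preserves $\sim$ and $\perp$. One direction follows from the definition of $\WW(\CC)$, the other from that of $\CC(\WW)$.
\item[(b)] A wall system is a group-theoretic object. The walls with letter $x$ are the sets $gH_x\times\{x\}$ for a subgroup $H_x\subset\Gamma$, and $\perp$ is given by sets of double cosets $H_xgH_y$. By (W1), permutations of $X$ induce automorphisms of $\Gamma$ which permute the $H_x$.
\item[(c)] The category $\CC(\WW)$ is group-theoretical if and only if it consists of all words representing elements of $M$. This means that there is one wall for each letter and that all walls commute. Then (W2) is void, and (W1) says that $M$ is invariant under all maps $X\to X$. This is the known classification of group-theoretical categories.
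\end{itemize}
\end{remark}

\section{The non-hyperoctahedral categories and the full classification}\label{SectNonHyp}

For the remaining categories, walks on the integers suffice. For a word $p$ with signs $\epsilon_1,\ldots,\epsilon_\ell$, put
\[c(p)=\epsilon_1+\ldots+\epsilon_\ell,\qquad h_i=\epsilon_1+\ldots+\epsilon_{i-1}+\frac{\epsilon_i-1}{2}.\]
The $i$-th step of the corresponding walk on $\Z$ traverses the edge between $h_i$ and $h_i+1$. We call $h_i$ its \emph{height}.

\begin{definition}
A \emph{parameter triple} $(k,L,Q)$ consists of $k\in\N_0$, a subgroup $L\subset\Z\times\{\pm1\}$ containing $(k,1)$, and a set $Q\subset\Z$ with $Q=-Q=Q+m\Z$. Here $m\Z$, with $m\in\N_0$, is the projection of $L$ to $\Z$. We consider the following conditions on a word $p$.
\begin{itemize}
\item[(N1)] $c(p)\in k\Z$.
\item[(N2)] $(h_j-h_i,-\epsilon_i\epsilon_j)\in L$ if $i\neq j$ lie in one block.
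\item[(N3)] $h_j-h_i\in Q$ if $i$ and $j$ lie in crossing blocks.
\end{itemize}
Let $\mathcal S(k,L,Q)$ be the set of all such words. Let $\mathcal B(k,L,Q)$ and $\mathcal O(k,L,Q)$ be the subsets in which all blocks have at most two, respectively exactly two points.
\end{definition}

The following is the list of \cite{MW21b} in a different notation.

\begin{proposition}\label{PropNonHyp}
The non-hyperoctahedral categories are, without repetition:
\begin{itemize}
\item[(i)] $\mathcal S(k,L,Q)$ for all parameter triples with $L=m\Z\times\{\pm1\}$,
\item[(ii)] $\mathcal B(k,L,Q)$ for all parameter triples,
\item[(iii)] $\mathcal O(k,L,Q)$ for the parameter triples of the following kinds:
\begin{itemize}
\item[(a)] $m=k=0$, the set $\N_0\setminus Q$ is closed under addition, and $0\in Q$ if $(0,-1)\in L$,
\item[(b)] $m\geq1$, $L=m\Z\times\{1\}$, $k=0$ and $Q=\Z$,
\item[(c)] $m\geq1$, $L=m\Z\times\{\pm1\}$, $k\in2m\Z$ and $Q=\Z$,
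\item[(d)] $m\geq1$, $L=\langle(m,-1)\rangle$, $k\in2m\Z$ and $Q\in\{\Z,\Z\setminus m\Z\}$.
\end{itemize}
\end{itemize}
\end{proposition}
\begin{proof}
We begin with the categories covered by Theorem \ref{ThWalls}.

\step{1}{Categories with the four block and the double singleton.}
These correspond to the wall systems with $\Gamma=\Z/k\Z$ in which all letters equal $1$. By invariance and (W1), the walls are the sets $A_{h,x}=(h+m\Z)\times\{x\}$ for some $m$ with $k\in m\Z$. Up to translation, a $\phi$-map fixes all vertices and sends $A_{h,x}$ to $A_{h,\phi(A_{h,x})}$. So (W2) always holds. Axiom (W1) says that the commutation of two different walls $A_{h,x}$ and $A_{h',y}$ depends only on $h'-h$ modulo $m$. This gives (i).

\step{2}{The sets $\mathcal B(k,L,Q)$ and $\mathcal O(k,L,Q)$ are categories.}
The operations (C1), (C2) and (C3) preserve the relevant height differences modulo $k$, and hence (N1)--(N3). Two neighbouring points of opposite sign have the same height, and removing them changes no other height. If a contraction joins two pairs, the value in (N2) of the new pair is the product in $L$ of those of the old pairs. Condition (N3) follows from Remark \ref{RemCross} and $Q=Q+m\Z$.

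\step{3}{Every category $\CC$ without the four block is of this form.}
If $x^\epsilon w\in\CC$ and $x$ does not occur in $w$, then also $y^\epsilon w\in\CC$ for a new letter $y$. Hence $xy^{-1}$ lies in $M(\CC)$, and so in $\CC$. Thus singletons occur only if $\CC$ contains the double singleton. In that case any point can be detached from its block, by inserting a double singleton next to it and contracting.

Fix a letter $t$ and define $k$ by $k\Z=\{j\mid t^j\in M(\CC)\}$. Let $d(h,\epsilon)$ be the edge $(t^h,t)$ traversed in direction $\epsilon$. The group $\Z\times\{\pm1\}$ acts on these darts by translation and reversal, and it preserves $\sim$ and $\perp$. Put
\[L=\{(j,\eta)\mid d(0,1)\sim d(j,\eta)\},\qquad Q=\{j\mid d(0,1)\perp d(j,1)\}.\]
By Lemma \ref{LemRelations}, this is a parameter triple. For a word $p$, condition (N1) says that the walk with the darts $d(h_i,\epsilon_i)$ is closed. Conditions (N2) and (N3) say that these darts, with the blocks of $p$, satisfy \eqref{EqP}. Every $p\in\CC$ fills this walk, so $\CC\subset\mathcal B(k,L,Q)$.

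Conversely, let $p\in\mathcal B(k,L,Q)$. By Proposition \ref{PropPairwise} and Lemma \ref{LemReroute}, some $q\in\CC$ has the same signs as $p$ and connects every pair of $p$. As the blocks of $q$ have at most two points, the pairs of $p$ are blocks of $q$. If $p$ has no singletons, then $p$ and $q$ are the same partition. If $\CC$ contains the double singleton, we obtain $p$ from $q$ by detaching points. Thus $\CC=\mathcal B(k,L,Q)$ if $\CC$ contains the double singleton, and $\CC=\mathcal O(k,L,Q)$ otherwise.

Call a triple \emph{attained} in $\mathcal B(k,L,Q)$ or $\mathcal O(k,L,Q)$ if all elements of $k\Z$, $L$ and $Q$ occur as values in (N1), (N2) and (N3), respectively, for words of that category. The triple just constructed is attained in $\CC$. Indeed, $t^j$ has a filling for $j\in k\Z$, and by Lemma \ref{LemReroute} the patterns defining $L$ and $Q$ can be realized on walks in the letter $t$ with the prescribed integer heights. An attained triple is determined by its category. So it remains to decide which triples are attained. In $\mathcal B(k,L,Q)$ all of them are: choose a walk through the required heights, form the one or two required pairs, and leave all other points as singletons. This gives (ii).

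\step{4}{The conditions in (iii) are necessary.}
Let $\CC=\mathcal O(k,L,Q)$ with the triple of Step 3. First let $m\geq1$. The word $t^k$ has $k/m$ points in each residue class of heights modulo $m$, and a filling pairs them within these classes. So $k\in2m\Z$. If $L=m\Z\times\{1\}$, then paired points have opposite signs, so $k=0$.

If $(m,1)\in L$, some word of $\CC$ begins with the signs of $t\,t^m\,t^{-1}$ and pairs the first and the last of these points. The $m$ points in between have pairwise incongruent heights, so their pairs all cross this one. Hence $Q=\Z$. The only other possibility is $L=\langle(m,-1)\rangle$. Then the same argument with $t\,t^{m-1}\,t$ gives $Q\supset\Z\setminus m\Z$.

Now let $m=0$, so that $k=0$. If $(0,-1)\in L$, some filling of $tt^{-1}tt^{-1}$ pairs the points $1$ and $3$. It also pairs $2$ and $4$, so $0\in Q$. Next, let $a,b\geq1$ and $r=a+b\in Q$. Consider the walk
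\[w_r=(t^{r+1}t^{-(r+1)})(t^{r+1}t^{-(r+1)}),\]
which consists of two mountains. Since $r\in Q$, some filling pairs the two steps of height $0$ in the first mountain, and pairs the upward step of height $r$ in the first mountain with the downward one in the second. The upward step of height $a$ in the first mountain has a partner of height $a$. If the partner is in the second mountain, this pair crosses the first pair, and $a\in Q$. Otherwise it crosses the second pair, and $b\in Q$. So $\N_0\setminus Q$ is closed under addition.

\step{5}{The conditions in (iii) are sufficient.}
In the cases (b)--(d), take any sequence of signs with sum in $k\Z$. Each residue class of heights has an even number of points. In case (c), any two of them form a pair allowed by (N2). In the cases (b) and (d), the class splits into two halves of equal size, and the allowed pairs are those joining the two halves. In (b) the halves are given by the signs. In (d) the points of the class belong alternately to the two halves. Indeed, two consecutive ones have value $(0,1)$ or $(\pm m,-1)$ in (N2), whereas $(0,-1)\notin L$.

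Hence any disjoint allowed pairs extend to an allowed pairing of all points. In (d), if at most one pair is prescribed in each class, the extension can be chosen without crossings inside the classes. This shows that the triple is attained.

In case (a), the value $(0,-1)$, if it lies in $L$, is attained by $xy^{-1}xy^{-1}$. The value $0$, if it lies in $Q$, is attained by $xy^{-1}zx^{-1}yz^{-1}$. Let $r\in Q$ be positive, and put $N=\{0\}\cup(\N_0\setminus Q)$. In $w_r$, pair the steps of height $j$ within each mountain if $j\in N$. Otherwise, pair the upward step of each mountain with the downward step of the other. Pairs of heights $i\leq j$ then cross exactly if $i\in N$ and $j\notin N$. As $N$ is closed under addition, this implies $j-i\in Q$. So the word lies in $\mathcal O(k,L,Q)$, and it has a crossing between the heights $0$ and $r$.
\end{proof}

Requiring $xx\in\CC$ leaves four categories in (i), six in (ii) and three in (iii). These are the $13$ categories of \cite{We13}. Combining Theorem \ref{ThWalls} and Proposition \ref{PropNonHyp}, we arrive at the full classification.

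\begin{theorem}\label{ThMain}
The category of a unitary easy quantum group
\begin{itemize}
\item[(i)] either is non-hyperoctahedral, and then it is exactly one of the categories of Proposition \ref{PropNonHyp},
\item[(ii)] or it equals $\CC(\WW)$ for a unique wall system $\WW$ in whose group the letters are distinct.
\end{itemize}
All these categories occur.
\end{theorem}

\section{Quantum subgroups of the quantum reflection groups}\label{SectReflection}

Let $s\geq2$. The category of the quantum reflection group $H_n^{s+}$ is generated by the four block and the word $x^s$, see \cite{BV09,TW17}. We now solve the axioms for the categories containing it.

Let $\Gamma_s$ be the free product of copies of $\Z_s$ indexed by $X$, and let $h:\Gamma_s\to\Z_s$ send every letter to $1$. By a \emph{cycle} we mean a set of edges $g\langle x\rangle\times\{x\}$ of $\Cay(\Gamma_s)$. Joining each cycle to its $s$ vertices gives a tree, by the normal form in free products. For different cycles $A$ and $B$, let
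\[A=A_0,\;v_1,\;A_1,\;\ldots,\;v_r,\;A_r=B\]
be the geodesic in this tree. We call $\tau(A,B)=(h(v_1),\ldots,h(v_r))$ the \emph{type} of the pair. Since $h$ is bijective on the vertices of each cycle, the types are exactly the nonempty finite sequences in $\Z_s$ without equal neighbours. Let $\Sigma_s$ be the set of these sequences.

\begin{definition}
A subset $R\subset\Sigma_s$, possibly empty, is \emph{closed} if it is stable under adding a constant to all entries, under reversal, and under passing to subsequences which lie in $\Sigma_s$. Subsequences need not be contiguous. We let $\WW_R$ be the triple with group $\Gamma_s$ whose walls are the cycles, and in which different cycles commute if and only if their type lies in $R$.
\end{definition}

\begin{lemma}\label{LemCycles}
The wall systems with group $\Gamma_s$ whose walls are the cycles are exactly the $\WW_R$ with $R$ closed.
\end{lemma}
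\begin{proof}
The fundamental group of $\Cay(\Gamma_s)$ is generated by the cycles, and a relabelled cycle reads $z^s$. So $\phi$-maps exist for all labellings of the cycles. They send cycles onto cycles, act on the tree, and change $h$ by a constant.

Let $R$ be closed. In a tree, a geodesic is a subsequence of every path with the same ends. So if a $\phi$-map $\Phi$ satisfies $\Phi(A)\neq\Phi(B)$, then $\tau(\Phi(A),\Phi(B))$ is a translate of a subsequence of $\tau(A,B)$. This gives (W1). Let $A$ and $B$ be non-commuting cycles. An $(A\to z)$-map fixing an edge of $B$ fixes all of $B$. If it moves a cycle $D$, then $A$ lies on the geodesic from $B$ to $D$. Then $\tau(B,A)\notin R$ is an initial segment of $\tau(B,D)$, so $D$ does not commute with $B$. This gives (W2).

Conversely, let $\perp$ satisfy (W1). Let $A\perp B$ be different cycles, with the geodesic written as above. Let $A'_0,v'_1,\ldots,v'_l,A'_l$ be a geodesic with $l\geq1$ whose type is a subsequence of $\tau(A,B)$, say $h(v'_j)=h(v_{i_j})$ with $i_1<\ldots<i_l$. Put $i_0=0$ and $i_{l+1}=r+1$. For $i_j\leq i<i_{j+1}$, label $A_i$ by the letter of $A'_j$, and label all other cycles arbitrarily.

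The corresponding map sending $v_{i_1}$ to $v_1'$ preserves $h$. Adjacent cycles with equal labels have the same image. By induction on $j$, the map thus sends $v_{i_j}$ to $v_j'$, and $A_i$ to $A'_j$ for $i_j\leq i<i_{j+1}$. Hence $A_0'\perp A_l'$. So commutation depends only on the type, and the set $R$ of commuting types is stable under subsequences. It is stable under translation and reversal because $\perp$ is invariant and symmetric.
\end{proof}

\begin{lemma}\label{LemDichotomy}
Let $s$ be prime, and let $\CC$ be a hyperoctahedral category containing $x^s$. Then either $\CC$ is group-theoretical, or $\WW(\CC)$ has the group $\Gamma_s$ and its walls are the cycles.
\end{lemma}
\begin{proof}
The group $\Gamma$ of $\WW(\CC)$ is a quotient of $\Gamma_s$. Let $H_x\subset\Gamma_s$ be the stabilizer of the wall of $(1,x)$. It contains the kernel of $\Gamma_s\to\Gamma$, and it contains $x$ since $x^s\in\CC$. If $H_x=\langle x\rangle$ for all $x$, the kernel is trivial and the walls are the cycles.

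Otherwise, choose $x$ and $w\in H_x\setminus\langle x\rangle$ such that the length $r$ of the normal form $w=y_1^{e_1}\ldots y_r^{e_r}$, with $0<e_i<s$, is as small as possible. Then $y_1\neq x$. In the walk of $w$ from $1$, the $i$-th syllable lies in a single wall $A_i$. If $A_j=A_1$ for some $j>1$, then $y_j=y_1$ and $j\geq3$. The element $y_2^{e_2}\ldots y_{j-1}^{e_{j-1}}$ would then lie in $H_{y_1}\setminus\langle y_1\rangle$, contradicting minimality. So $A_1$ differs from $A_2,\ldots,A_r$ and from the wall of $(1,x)$.

Label $A_1$ by an arbitrary letter $y$, and all other walls by $x$. The corresponding map fixing $1$ sends the equivalent edges $(1,x)$ and $(w,x)$ to $(1,x)$ and $(y^{e_1}x^{e_2+\ldots+e_r},x)$. By (W1), $y^{e_1}\in H_x$. Since $s$ is prime, $y\in H_x$. Hence $H_x=\Gamma_s$, and by Remark \ref{RemWalls}(b) there is just one wall for each letter.

Suppose that the walls of two letters $x$ and $y$ do not commute. Relabel the wall of $y$ by a third letter $z$, fixing $(1,x)$. This sends $(y,x)$ to $(z,x)$, so $y=z$ in $\Gamma$ by (W2). That is impossible for a hyperoctahedral category. Thus all walls commute, and $\CC$ is group-theoretical by Remark \ref{RemWalls}(c).
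\end{proof}

For $\tau=(t_1,\ldots,t_r)\in\Sigma_s$, choose different letters $x_0,\ldots,x_r$ and exponents $0<e_i<s$ with $e_i\equiv t_{i+1}-t_i$. We put
\[\pi_\tau:=\big(x_0x_0^{-1}\,w\,x_rx_r^{-1}\,w^{-1}\big)^2,\qquad\text{where } w=x_1^{e_1}\ldots x_{r-1}^{e_{r-1}}.\]

\begin{theorem}\label{ThPrime}
Let $s$ be prime. The non group-theoretical hyperoctahedral categories containing $x^s$ are exactly the categories
\[\CC(\WW_R)=\langle\, xx^{-1}xx^{-1},\;x^s,\;\pi_\tau\ (\tau\in R)\,\rangle\]
with $R\subset\Sigma_s$ closed. They are pairwise different, and there are countably infinitely many.
\end{theorem}
\begin{proof}
Each $\CC(\WW_R)$ contains $x^s$, is hyperoctahedral, and is not group-theoretical. By Theorem \ref{ThWalls} and Lemmas \ref{LemCycles} and \ref{LemDichotomy}, these categories are pairwise different and there are no others.

The walk of $\pi_\tau$ is closed. Its blocks lie in the cycles $A_0,\ldots,A_r$ of a geodesic of type $\tau$, up to translation, and the blocks of $x_0$ and $x_r$ cross. The types of the pairs $(A_i,A_j)$ with $i<j$ are segments of this type. So $\pi_\tau\in\CC(\WW_R)$ if and only if $\tau\in R$. The category generated by the given words is therefore contained in $\CC(\WW_R)$. In particular, it is hyperoctahedral and has several walls for each letter. So it equals some $\CC(\WW_{R'})$, and testing on the words $\pi_\tau$ gives $R'=R$.

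By Higman's lemma \cite{Hi52}, a set of finite sequences over a finite alphabet has only finitely many minimal elements for the subsequence order. A closed set is determined by the minimal elements of its complement in $\Sigma_s$, so there are only countably many. Bounding the length gives infinitely many.
\end{proof}

\begin{remark}
For $s=2$, a closed set consists of all alternating sequences of length less than some $k\in\{1,2,\ldots,\infty\}$. If $\tau$ has length $r$, then $\pi_\tau$ without its colors is a rotation of $\pi_{r+1}$. Thus we recover Theorem \ref{ThRW}. This includes the distinctness of the categories, for which \cite{RW16} uses representations of C$^*$-algebras.

For odd primes, the categories no longer form a chain. For instance, the sequences with at most two different entries and the sequences of length at most three form incomparable closed sets.
\end{remark}

For composite $s$, the dichotomy of Lemma \ref{LemDichotomy} fails. Walls can then be larger than cycles without containing all edges of their letter.

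\begin{theorem}\label{ThComposite}
If $s$ is composite, there are continuum many non group-theoretical hyperoctahedral categories containing $x^s$.
\end{theorem}
\begin{proof}
Let $d$ be a divisor of $s$ with $1<d<s$. Let $K$ be the kernel of $\Gamma_s\to\Gamma_d$, and let $K'=[K,K]$. The group $K'$ meets all conjugates of the free factors of $\Gamma_s$ trivially, so it is free by Kurosh's subgroup theorem. It contains $[x^d,y^d]\neq1$ for all $x\neq y$, so its rank is countably infinite. By Ol'shanskii \cite{Ol70}, there are continuum many varieties of groups. Equivalently, $K'$ has continuum many subgroups $V$ which are invariant under all endomorphisms of $K'$. Each of them is normal in $\Gamma_s$.

For such a $V$, put $\Gamma=\Gamma_s/V$. Let the walls be the preimages of the cycles of $\Cay(\Gamma_d)$, and let all walls commute. Then (W2) is void. To check (W1), note that a labelling $\phi$ of the walls is a labelling of the cycles of $\Cay(\Gamma_d)$. It pulls back to a $K$-invariant labelling of the cycles of $\Cay(\Gamma_s)$. Let $\Phi$ be the corresponding map of $\Cay(\Gamma_s)$ fixing $1$. It covers the $\phi$-map of $\Cay(\Gamma_d)$ fixing $1$, so $\Phi(K)\subset K$. The invariance of the labelling gives
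\[\Phi(ag)=\Phi(a)\Phi(g)\qquad\text{for }a\in K,\ g\in\Gamma_s.\]
Hence $\Phi$ restricts to endomorphisms of $K$ and of $K'$, and $\Phi(V)\subset V$. By the same formula, $\Phi$ descends to a $\phi$-map of $\Cay(\Gamma)$, which sends walls into walls.

We have obtained a wall system. Its category contains $x^s$. It is hyperoctahedral because the letters are distinct in $\Gamma_d$, and it is not group-theoretical because each letter has several walls. By Theorem \ref{ThWalls}, different subgroups $V$ give different categories. There cannot be more than continuum many, since the set of words is countable.
\end{proof}

\end{document}
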